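\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bG}{\boldsymbol{G}}
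\newcommand{\be}{\boldsymbol{e}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fps}{[[\lambda]]}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\prol}{prol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Pic}{Pic}

\title{Star Products on Singular Symplectic Quotients:\\
Classification, Reduction and Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The continuous star products on a singular symplectic quotient by a compact
  Lie group are classified, under the generic assumption that the slice
  representations are $2$-large. Up to equivalence, every star product on the
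  regular stratum extends across the singularities in exactly one way. It
  follows that every star product on the quotient is a quantum reduction, and
  that the equivalence classes are parametrized by formal series in the second
  equivariant cohomology of the constraint set. The same classes classify the
  quantizations of the coisotropic triple of the constraint set in a
  neighbourhood of that set. Finally, we determine the Morita equivalence
  classes and show that every Morita equivalence on the quotient is the
  reduction of a Morita equivalence of coisotropic triples.
\end{abstract}

\tableofcontents

\section{Introduction}

Phase spaces obtained by reduction are usually singular. If a compact Lie group
$K$ acts on a symplectic manifold $(M,\omega)$ with momentum map $J$, then the
constraint set $Z=J^{-1}(0)$ and the quotient $M_\red=Z/K$ acquire singularities
where the stabilizers jump. The quotient is nevertheless a stratified symplectic
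space with a Poisson algebra $\Cinf(M_\red)$ of smooth functions \cite{ACG,SL},
and one can ask for its deformation quantizations in the sense of \cite{BFFLS}.

For free actions the theory is complete. Star products are classified by their
characteristic classes \cite{De,NT,GR}, and they are Morita equivalent precisely
if these classes differ by an integral class, up to a symplectomorphism
\cite{BW02}. Quantum reduction \cite{Fe,BHW} acts on characteristic classes by
the Kirwan map, so that the star products on $M_\red$ are all obtained by
reduction \cite{RW,Re}. Smooth coisotropic submanifolds in general are treated
in \cite{Bo}.

In the singular case the literature has concentrated on existence. Orbifolds are
quantized in \cite{Pf03}. Bordemann, Herbig and Pflaum \cite{BHP} construct star
products on $M_\red$ whenever the Koszul complex of $J$ resolves the functions
on $Z$, and Herbig and Schwarz \cite{HS} show that this happens if and only if
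the slice representations are $1$-large; see \cite{HIP,PRS} for examples and
\cite{PPT} for a discussion of what is missing from the theory. These star
products are given by continuous operators, which need not be local.
Classification results are known in algebraic geometry, notably Namikawa's on
Poisson deformations \cite{Na08,Na11} and Losev's on filtered quantizations of
conical symplectic singularities \cite{Lo}; see also \cite{BK}, and \cite{DE} for
orbifolds. For the smooth functions on a quotient that is not an orbifold we
know of no classification. In particular, it was not known whether quantum
reduction produces all star products, or when two reductions are equivalent.

The behaviour of Morita equivalence is the subject of the work of Dippell,
Esposito and Waldmann \cite{DEW}. They encode the situation before reduction in a
\emph{coisotropic triple} of algebras and show that Morita equivalent triples
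have Morita equivalent reductions. They ask how Morita equivalences of reduced
algebras can be seen before reduction, and they leave open the classification of
triples of star product algebras by characteristic classes.

We solve these problems for all actions whose slice representations are
\emph{$2$-large}. This condition, due to Schwarz \cite{Sc95}, holds for most
representations and puts no restriction on the depth of the stratification.

The first step is to attach a characteristic class to an arbitrary continuous
star product on $M_\red$. Although the product is not local, its algebra embeds
into a star product algebra of the regular stratum $M_\reg$, and the latter is
unique up to equivalence. The central result,
Theorem~\ref{thm:rigidity}, goes in the opposite direction: any two
deformations of $\Cinf(M_\red)$ inside the same star product algebra of $M_\reg$
are conjugate. Its proof compares differential forms with poles along the complex
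singular locus and coefficients in $\Cinf(M_\red)$ with algebraic forms. The idea
of working on the complex smooth locus and extending by a depth argument is taken
from \cite{Na08,Lo}. What has to be added is a way to carry it out for smooth
functions on the real quotient.

In Theorems~\ref{thm:classification} and~\ref{thm:triples} we conclude, after
replacing $M$ by a neighbourhood that retracts onto $Z$, that all arrows in
\[
  \left\{\begin{gathered}\text{equivariant}\\[-1mm]
    \text{star products}\\[-1mm] \text{on } M\end{gathered}\right\}
  \to
  \left\{\begin{gathered}\text{quantized}\\[-1mm]
    \text{coisotropic}\\[-1mm] \text{triples}\end{gathered}\right\}
  \to
  \left\{\begin{gathered}\text{star products}\\[-1mm]
    \text{on } M_\red\end{gathered}\right\}
  \to
  \left\{\begin{gathered}\text{star products}\\[-1mm]
    \text{on } M_\reg\end{gathered}\right\}
\]
are bijections on equivalence classes. Each of the four sets of classes is an
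affine space over $H^2_K(Z,\CC)\fps$.

Morita equivalence, in contrast, does detect the singularities. By
Theorem~\ref{thm:morita} it is governed by the integral cohomology of the
singular space $M_\red$, whose image can be strictly smaller than the integral
cohomology of $M_\reg$. Theorem~\ref{thm:lifting} shows that the notion of
\cite{DEW} matches this exactly: every equivalence bimodule on $M_\red$ is the
reduction of an equivalence bimodule of triples.

Some natural questions are not treated here.
\begin{enumerate}
\item The classification fails for $1$-large actions in general, see
  Remark~\ref{rem:sharp}. Strata of codimension two carry additional parameters,
  for which \cite{Na11,Lo,DE} suggest what to expect.
\item We do not discuss $^*$-involutions or strong Morita equivalence.
\item We do not decide which Poisson automorphisms of $M_\red$ lift to $M$.
\end{enumerate}

Section~\ref{sec:prelim} fixes the setting and states the known results on star
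products that we use. The characteristic class is defined in
Section~\ref{sec:restriction}. Section~\ref{sec:derivations} contains the
analysis at the singular points, from which the classification is deduced in
Section~\ref{sec:classification}. Coisotropic triples are classified in
Section~\ref{sec:triples}, and Section~\ref{sec:morita} deals with Morita
equivalence. An appendix provides two facts on continuous Hochschild cohomology.

\section{Preliminaries}
\label{sec:prelim}

Functions and forms are complex-valued, and cohomology has complex coefficients
unless stated otherwise. Let $K$ be a compact connected Lie group acting on
$(M,\omega)$ with equivariant momentum map $J$. For $\xi\in\kk$ we write
$L_\xi=\{J_\xi,\,\cdot\,\}$, so that $L_\xi J_\eta=J_{[\xi,\eta]}$. We assume that
$Z=J^{-1}(0)$ is nonempty and connected, and denote its vanishing ideal by
$\cI_Z$. The smooth functions on $M_\red=Z/K$ form the Fr\'echet Poisson algebra
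\[
  \cA=\Cinf(M_\red)=\Cinf(M)^K/\cI_Z^K .
\]
They are the global sections of a fine sheaf $O\mapsto\cA(O)$ on $M_\red$. Let
$Z_\reg\subseteq Z$ be the set of points with trivial stabilizer. The
\emph{regular stratum} $M_\reg=Z_\reg/K$ is a symplectic manifold, and we put
$\cB=\Cinf(M_\reg)$.

We recall the local structure from \cite{SL}. Let $z\in Z$ have stabilizer $H$ and
symplectic slice $V$, regarded as a unitary $H$-module with quadratic momentum map
$J_V$. Then $[z]$ has a basis of neighbourhoods isomorphic to
\begin{equation}
  \label{eq:model}
  W=\big(J_V^{-1}(0)\cap B\big)/H,
\end{equation}
with $B\subseteq V$ an open ball around $0$. The isomorphisms preserve smooth
functions, brackets and stabilizers. We call these \emph{model neighbourhoods} and
write $W_\reg=W\cap M_\reg$.

\begin{definition}[Large representation]
  \label{def:large}
  Let $G$ be the complexification of $H$. Let $V^\circ\subseteq V$ be the set of
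  vectors with closed $G$-orbit and trivial stabilizer, and let $V_{(s)}$ be the
  set of vectors whose stabilizer in $G$ has dimension $s$. For $k\ge1$ the module
  $V$ is \emph{$k$-large} if $V\setminus V^\circ$ has complex codimension at least
  $k$ and $V_{(s)}$ has complex codimension at least $s+k$ for all $s\ge1$.
\end{definition}

This is the notion of \cite{Sc95,HSS}, with the principal stabilizer taken to be
trivial. For finite $H$, being $2$-large means that $H$ acts faithfully and
without complex reflections. For a connected semisimple group, all but finitely
many modules whose irreducible summands are almost faithful are $3$-large modulo
the kernel of the action \cite{HSS}. By Luna's slice theorem, the slice
representations of a $k$-large module are $k$-large.

\medskip\noindent
\textbf{Standing assumption.} \emph{The symplectic slice at every point of $Z$ is
$2$-large.}
\medskip

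The Kempf--Ness homeomorphism $J_V^{-1}(0)/H\to V\git G$ identifies the free
orbits with $V^\circ/G$, see \cite{Sc89}. Hence $W_\reg$ is connected and dense in
$W$, and so $M_\reg$ is connected and dense in $M_\red$. We regard $\cA$ as a
subalgebra of $\cB$. It contains the compactly supported functions and is
therefore dense in $\cB$. The rank of the Poisson bracket at the centre of
\eqref{eq:model} is $\dim_\RR V^H$. Thus $M_\reg$ is exactly the set of points
where the rank is maximal.

\begin{definition}[Star product on $M_\red$]
  A star product on $M_\red$ is an associative $\CC\fps$-bilinear product
  $f\star g=\sum_{k\ge0}\lambda^kC_k(f,g)$ on $\cA\fps$ with continuous bilinear
  maps $C_k\colon\cA\times\cA\to\cA$, such that $C_0(f,g)=fg$ and
  $C_1(f,g)-C_1(g,f)=\I\{f,g\}$. An \emph{equivalence} is an algebra isomorphism
  $\id+\sum_{k\ge1}\lambda^kS_k$ with continuous $S_k$.
\end{definition}

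Such a product has a unit, which becomes the constant function $1$ after an
equivalence. On manifolds, star products and equivalences are differential as
usual. The equivalence classes on a symplectic manifold $(M,\omega)$ correspond
bijectively to the characteristic classes
$c(\star)\in[\omega]/\I\lambda+H^2(M)\fps$, see \cite{De,NT,GR}. For any star
product we write
\[
  \{f,g\}_\star=\frac{1}{\I\lambda}(f\star g-g\star f)=\{f,g\}+O(\lambda).
\]

An \emph{equivariant star product} on $M$ is a $K$-invariant star product $\star$
together with an equivariant linear map $\bJ=J+O(\lambda)\colon\kk\to\Cinf(M)\fps$
such that $\{\bJ_\xi,\,\cdot\,\}_\star=L_\xi$. Let $\bI$ be the left ideal generated
by the $\bJ_\xi$. Write $\iota^*\colon\Cinf(M)\to\Cinf(Z)=\Cinf(M)/\cI_Z$ for the
restriction.

\begin{theorem}[Quantum reduction, \cite{BHP,HS}]
  \label{thm:BHP}
  The $J_\xi$ generate $\cI_Z$, and $\iota^*$ has a continuous equivariant linear
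  section $\prol$. For every equivariant star product there is a series
  $\boldsymbol{\iota}^*=\iota^*+O(\lambda)$ of continuous linear maps with
  $\boldsymbol{\iota}^*\circ\prol=\id$ and $\ker\boldsymbol{\iota}^*=\bI$.
\end{theorem}

Since $\bI$ is $K$-stable, $\boldsymbol{\iota}^*$ is equivariant. A series $f$
normalizes $\bI$ if and only if $\lambda L_\xi f\in\bI$ for all $\xi$, that is, if
and only if $\boldsymbol{\iota}^*f$ is invariant. So the normalizer of $\bI$ is
$\Cinf(M)^K\fps+\bI$, and its quotient by $\bI$ is $\cA\fps$ with the star product
\begin{equation}
  \label{eq:reduced}
  f\star_\red g=\boldsymbol{\iota}^*(\prol f\star\prol g).
\end{equation}

\begin{theorem}[Equivariant classes, \cite{RW,Re}]
  \label{thm:RW}
  Equivariant star products on $M$, up to invariant equivalences preserving $\bJ$,
  correspond bijectively to their equivariant characteristic classes
  $c_K(\star,\bJ)\in[\omega-J]/\I\lambda+H^2_K(M)\fps$. If the action is free, then
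  $\star_\red$ can be taken to be differential, and $c(\star_\red)$ is the image of
  $c_K(\star,\bJ)$ under $H^2_K(M)\to H^2_K(Z)=H^2(Z/K)$.
\end{theorem}

We call $M$ \emph{tubular} if $Z$ is an equivariant deformation retract of $M$.
There is always an invariant open neighbourhood of $Z$ that is tubular, namely the
set of points whose trajectory under the negative gradient flow of $|J|^2$
converges to a point of $Z$. This follows from the {\L}ojasiewicz inequality in the
local normal form, as in \cite{Le}.

\section{Restriction to the Regular Stratum}
\label{sec:restriction}

Let $\delta$ be the Hochschild differential, so that
$\delta S(f,g)=fS(g)-S(fg)+S(f)g$. We first note that isomorphisms of star product
algebras are automatically continuous. A \emph{Poisson automorphism} of $M_\red$
is a homeomorphism $\psi$ for which $\psi^*$ is an automorphism of the Poisson
algebra $\cA$. It preserves the rank of the bracket and hence restricts to a
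symplectomorphism of $M_\reg$.

\begin{lemma}
  \label{lem:automatic}
  Every $\CC\fps$-algebra isomorphism between star product algebras on $M_\red$ is
  the composition of the pull-back by a Poisson automorphism with an equivalence.
\end{lemma}
\begin{proof}
  As for manifolds, the characters of $\cA$ are the point evaluations. So the
  zeroth order of the isomorphism is $\psi^*$ for a Poisson automorphism $\psi$,
  and it is continuous by the closed graph theorem. We may therefore assume that
  the isomorphism is $\id+\sum\lambda^kS_k$.

  If $S_1,\dots,S_{k-1}$ are continuous, then so is $\delta S_k$. Fix
  $x\in M_\reg$. By Hadamard's lemma there are $u_0,\dots,u_n\in\cA$ vanishing at
  $x$ such that every $f\in\cA$ with zero $1$-jet at $x$ is a sum $\sum u_ig_i$,
  where the $g_i\in\cA$ vanish at $x$ and depend linearly and continuously on $f$.
  For such $f$ we have $S_k(f)(x)=-\sum\delta S_k(u_i,g_i)(x)$. Hence
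  $f\mapsto S_k(f)(x)$ is continuous on a closed subspace of finite codimension,
  and thus on $\cA$. Since $M_\reg$ is dense, $S_k$ has closed graph.
\end{proof}

A product that is not local cannot be restricted to an open subset term by term.
The following notion replaces this.

\begin{definition}[Restriction]
  A \emph{restriction} of a star product $\star$ on $M_\red$ is a differential star
  product $*$ on $M_\reg$ together with an algebra homomorphism
  \[
    r=\sum_{k\ge0}\lambda^kr_k\colon(\cA\fps,\star)\longrightarrow(\cB\fps,*),
  \]
  where $r_0$ is the inclusion and all $r_k\colon\cA\to\cB$ are continuous.
\end{definition}

Note that $r$ is injective modulo every power of $\lambda$.

\begin{proposition}
  \label{prop:restriction}
  Every star product on $M_\red$ has a restriction. If $(*,r)$ and $(*',r')$ are two
  restrictions, there is a unique equivalence $S$ from $*$ to $*'$ with
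  $r'=S\circ r$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:localization}, restricting the arguments to $\cA$ is a
  quasi-isomorphism $\rho$ from the differential Hochschild complex of $\cB$ to the
  continuous Hochschild complex of $\cA$ with values in $\cB$.

  Suppose that $*$ and $r$ have been found up to order $k-1$, where $k\ge1$. Modulo
  $\lambda^{k+1}$ write
  \[
    (a*b)*c-a*(b*c)=\lambda^kR(a,b,c),\qquad
    r(f\star g)-rf*rg=\lambda^kF(f,g).
  \]
  Then $\delta R=0$, and associativity of $\star$ gives $\delta F=\rho R$. Adding
  $\lambda^kB_k$ to $*$ and $\lambda^kr_k$ to $r$ replaces $(R,F)$ by
  $(R-\delta B_k,\,F-\rho B_k-\delta r_k)$. The mapping cone of $\rho$ is acyclic,
  so both terms can be made zero. The resulting product $*$ has the correct Poisson
  bracket on $\cA$, and hence on $\cB$.

  Suppose now that two restrictions agree modulo $\lambda^k$. Then $B_k'-B_k$ is a
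  cocycle and $\rho(B_k'-B_k)=-\delta(r_k'-r_k)$. Since $\delta$ vanishes on
  $0$-cochains, acyclicity of the cone gives a differential operator $S_k$ with
  $B_k'-B_k=-\delta S_k$ and $r_k'-r_k=\rho S_k$. After applying
  $\id+\lambda^kS_k$ to the first restriction, the two agree modulo
  $\lambda^{k+1}$. The composition of these corrections is $S$. It is unique because
  $\cA$ is dense in $\cB$.
\end{proof}

\begin{definition}[Characteristic class]
  The characteristic class of a star product $\star$ on $M_\red$ with restriction
  $(*,r)$ is
  \[
    c(\star)=c(*)\in\frac{[\omega_\reg]}{\I\lambda}+H^2(M_\reg)\fps .
  \]
\end{definition}

Equivalent star products have the same class, and transport by a Poisson
automorphism $\psi$ changes the class by $\psi^*$.

\section{Poisson Derivations at the Singular Points}
\label{sec:derivations}

Two deformations of $\cA$ inside $\cB\fps$ differ, to leading order, by a Poisson
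derivation $\cA\to\cB/\cA$. The aim of this section is to show that these
derivations are Hamiltonian.

We fix a model neighbourhood $W$ as in \eqref{eq:model}. Let
$P=\CC[V\oplus V^*]$ be the algebra of polynomials on the real vector space $V$,
and let $N\subseteq V\oplus V^*$ be defined by the components of $J_V$. By
\cite{HS}, $N$ is a reduced irreducible complete intersection of dimension
$2\dim V-\dim G$, and $J_V$ generates the vanishing ideal of $J_V^{-1}(0)$ in
$\Cinf(V)$. Put
\[
  A=\CC[N]^G,\qquad X=\operatorname{Spec}A .
\]
Then $A$ is a graded Poisson algebra and $W$ is a set of real points of $X$. Choose
real homogeneous generators $\sigma_1,\dots,\sigma_m$ of $P^G$. By \cite{Sc75},
every element of $\cA(W)$ is a smooth function of $\sigma_1,\dots,\sigma_m$.

\begin{lemma}
  \label{lem:geometry}
  There is a smooth conical Zariski open subset $U\subseteq X$, on which the bracket
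  is nondegenerate, with the following properties.
  \begin{enumerate}
  \item The local cohomology $H^i_{X\setminus U}(A)$ vanishes for $i\le2$.
  \item $W\cap U=W_\reg$, and this is a totally real submanifold of $U$ of maximal
    dimension.
  \item The maps $H^i(U)\to H^i(W_\reg)$ and $H^i(BH)\to H^i(W_\reg)$ are bijective
    for $i\le2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $N^\circ\subseteq N$ be the preimage of $V^\circ$. It consists of closed free
  orbits, and $U^\circ=N^\circ/G=T^*(V^\circ/G)$ is a smooth symplectic open subset
  of $X$. The fibre of $N\to V$ over a point of $V_{(s)}$ has dimension
  $\dim V-\dim G+s$. So if $V$ is $k$-large, then $N\setminus N^\circ$ has
  codimension at least $k$ in $N$. As this set is the preimage of
  $X\setminus U^\circ$, the latter has codimension at least $k$ in $X$.

  If $V$ is $3$-large we can take $U=U^\circ$. Indeed, $N$ is Cohen--Macaulay, so
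  that
  $H^i_{X\setminus U}(A)=H^i_{N\setminus N^\circ}(\CC[N])^G=0$ for $i\le2$. In
  general we use the theorem of Fu and Liu \cite{FL}, which extends \cite{HSS}: for
  $2$-large $V$, the variety $X$ has terminal symplectic singularities. In
  particular $X$ is Cohen--Macaulay \cite{Be} and smooth in codimension two, so (i)
  holds for its smooth locus $U$. The bracket is nondegenerate on $U$, because it is
  so outside a subset of codimension two.

  The free part of $J_V^{-1}(0)$ is the set of real points of the smooth variety
  $N^\circ$. Thus $W_\reg$ is totally real of maximal dimension in $U^\circ$. At the
  other points of $W$ the bracket has smaller rank, so they do not lie in $U$. This
  proves (ii).

  By the Kempf--Ness homeomorphism and radial rescaling, the composition
  $W_\reg\to U^\circ\to V^\circ/G$ is a homotopy equivalence. So is the second map,
  being a vector bundle projection. Removing a subvariety of codimension at least
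  two from a smooth variety does not change its cohomology, ordinary or equivariant,
  in degrees $i\le2$. Hence $H^i(U)=H^i(U^\circ)$ and
  $H^i(BH)=H^i_G(V)=H^i(V^\circ/G)$ in these degrees, which gives (iii).
\end{proof}

By (ii), $W$ is Zariski dense in $X$, so that $A\subseteq\cA(W)$. Choose nonzero
homogeneous $d_1,\dots,d_l\in A$ such that the affine open sets $X_{d_i}$ cover
$U$. For a product $d$ of some of the $d_i$ we put
$W_d=\{x\in W\mid d(x)\ne0\}$. The localization $\cA(W)_d=\cA(W)[d^{-1}]$ is a
Poisson subalgebra of $\Cinf(W_d)$, and the sets $W_{d_i}$ cover $W_\reg$.

\begin{lemma}
  \label{lem:hartogs}
  The following part of the augmented \v{C}ech complex is exact:
  \[
    0\to\cA(W)\to\bigoplus_i\cA(W)_{d_i}\to\bigoplus_{i<j}\cA(W)_{d_id_j}
    \to\bigoplus_{i<j<k}\cA(W)_{d_id_jd_k}.
  \]
\end{lemma}
\begin{proof}
  Let $\cM$ be a $P$-module with a compatible rational $G$-action. Averaging over
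  $H$ is defined on $\Cinf(B)\otimes_\CC\cM$ and on
  $\Cinf(B)\otimes_\CC P\otimes_\CC\cM$. It therefore induces a projector on
  $\Cinf(B)\otimes_P\cM$, whose image we call $\Gamma(\cM)$. The ring $\Cinf(B)$ is
  flat over $P$ by Malgrange's theorem \cite{Ma}. So $\Gamma$ is a direct summand of
  an exact functor and is itself exact.

  Smooth equivariant maps from $B$ to a finite-dimensional $H$-module are generated
  over $\Cinf(B)^H$ by the polynomial ones \cite{Po}. It follows that $\Gamma(\cM)$
  is generated over $\Cinf(B)^H$ by $\cM^G$. In particular $\Gamma(\cM)=0$ whenever
  $\cM^G=0$.

  Since $J_V$ generates the vanishing ideal, $\Gamma(\CC[N]_d)=\cA(W)_d$. The
  augmented \v{C}ech complex of $\cA(W)$ is thus obtained by applying $\Gamma$ to
  that of $\CC[N]$. The cohomology modules $\cM^i$ of the latter satisfy
  $(\cM^i)^G=H^i_{X\setminus U}(A)$, which is zero for $i\le2$.
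\end{proof}

Let $\Omega^\bullet(X_d)$ be the algebraic de Rham complex of $X_d$, and
$\Omega^\bullet(W_d)$ the smooth de Rham complex of $W_d$. The modules
$\Omega^p(X_d)$ are projective over $A_d$, and
$\Omega^p(W_d)=\Cinf(W_d)\otimes_{A_d}\Omega^p(X_d)$ by
Lemma~\ref{lem:geometry}~(ii). Between the two complexes lies
\[
  \Omega^\bullet_\cA(d)=\cA(W)_d\otimes_{A_d}\Omega^\bullet(X_d)
  \subseteq\Omega^\bullet(W_d).
\]
It is a subcomplex by the chain rule. The Hamiltonian vector fields of the elements
of $A$ generate the algebraic vector fields on $X_d$. So a smooth form belongs to
$\Omega^\bullet_\cA(d)$ if and only if its values on these Hamiltonian vector fields
lie in $\cA(W)_d$.

\begin{lemma}
  \label{lem:derham}
  The inclusion $\Omega^\bullet(X_d)\to\Omega^\bullet_\cA(d)$ is a
  quasi-isomorphism.
\end{lemma}
\begin{proof}
  Let $m_t\colon W_d\to W_d$ be multiplication by $t\in(0,1]$, and let $E$ be the
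  Euler vector field. The complex $\Omega^\bullet(X_d)$ is graded by the weights
  $w\in\ZZ$ of $m_t^*$. Its part of positive weight is acyclic by Cartan's formula.
  Let $\Omega_{\le0}$ be the sum of the parts of weight $w\le0$.

  Let $\Omega_+$ be the span of the forms $g\gamma$, where $\gamma$ is algebraic of
  weight $w$ and $g\in\Cinf(B)^H$ vanishes at the origin to order at least $1-w$.
  Taylor expansion at the origin shows that
  $\Omega^\bullet_\cA(d)=\Omega_{\le0}+\Omega_+$. As $t\to0$, the forms
  $m_t^*\alpha$ tend to zero in $\Omega^\bullet(W_d)$ for every $\alpha\in\Omega_+$,
  but for no nonzero $\alpha\in\Omega_{\le0}$. Hence the sum is direct, and
  $\Omega_+$ is characterized by this property. In particular it is a subcomplex.

  On $\Omega_+$ the operator
  $\alpha\mapsto\int_0^1m_t^*(i_E\alpha)\,\dd t/t$ is a contracting homotopy, again
  by Cartan's formula. It preserves $\Omega_+$, since it maps $g\gamma$ to
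  $\tilde g\,i_E\gamma$, where
  \[
    \tilde g(v)=\int_0^1t^{w-1}g(tv)\,\dd t
  \]
  is smooth and invariant on $B$ and vanishes to the same order as $g$. Thus both
  complexes have the cohomology of $\Omega_{\le0}$.
\end{proof}

\begin{proposition}
  \label{prop:local}
  Let $W$ be a model neighbourhood.
  \begin{enumerate}
  \item If $h\in\Cinf(W_\reg)$ and $\{h,f\}\in\cA(W)$ for all $f\in A$, then
    $h\in\cA(W)$.
  \item Let $D\colon A\to\Cinf(W_\reg)/\cA(W)$ be a derivation of both the product
    and the bracket. Then there is $h\in\Cinf(W_\reg)$ with $Df=\{h,f\}$ modulo
    $\cA(W)$ for all $f\in A$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Form the total \v{C}ech complexes of $\Omega^\bullet_\cA(d)$ and of
  $\Omega^\bullet(W_d)$ with respect to $d_1,\dots,d_l$, and let $Q^\bullet$ be
  their quotient. By Lemma~\ref{lem:derham} and Grothendieck's comparison theorem
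  \cite{Gr}, the first complex computes $H^\bullet(U)$. The second computes
  $H^\bullet(W_\reg)$, and the inclusion induces the restriction map. The long exact
  sequence and Lemma~\ref{lem:geometry}~(iii) give
  \begin{equation}
    \label{eq:vanishing}
    H^0(Q)=H^1(Q)=0 .
  \end{equation}

  In (i) we have $\dd h\in\Omega^1_\cA(d_i)$ for all $i$, so $h$ defines a
  $0$-cocycle of $Q$. By \eqref{eq:vanishing}, $h\in\cA(W)_{d_i}$ for all $i$.
  Lemma~\ref{lem:hartogs} then gives $h\in\cA(W)$.

  In (ii), $D$ induces a derivation
  $A_{d_i}\to\Cinf(W_{d_i})/\cA(W)_{d_i}$. Since $\Omega^1(X_{d_i})$ is projective,
  it lifts to a derivation with values in $\Cinf(W_{d_i})$, that is, to a vector
  field $Y_i$ on $W_{d_i}$. Write $Y_if=\pi(\alpha_i,\dd f)$, where $\pi$ is the
  Poisson tensor and $\alpha_i$ is a one-form. For $f,g\in A$ we have
  \[
    Y_if-Y_jf\in\cA(W)_{d_id_j},\qquad
    Y_i\{f,g\}-\{Y_if,g\}-\{f,Y_ig\}\in\cA(W)_{d_i}.
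  \]
  Up to sign, the second expression is the value of $\dd\alpha_i$ on the Hamiltonian
  vector fields of $f$ and $g$. Thus $\alpha_i-\alpha_j\in\Omega^1_\cA(d_id_j)$ and
  $\dd\alpha_i\in\Omega^2_\cA(d_i)$, so that $(\alpha_i)$ is a $1$-cocycle of $Q$.
  By \eqref{eq:vanishing} there are $h_i\in\Cinf(W_{d_i})$ with
  \[
    \alpha_i-\dd h_i\in\Omega^1_\cA(d_i),\qquad h_i-h_j\in\cA(W)_{d_id_j}.
  \]
  By Lemma~\ref{lem:hartogs} we can change each $h_i$ by an element of
  $\cA(W)_{d_i}$ so that the $h_i$ glue to a function $h$ on $W_\reg$. For $f\in A$,
  any representative of $Df-\{h,f\}$ now lies in every $\cA(W)_{d_i}$. By
  Lemma~\ref{lem:hartogs} once more, it lies in $\cA(W)$.
\end{proof}

It remains to pass from polynomials to smooth functions and from $W$ to $M_\red$.
This is the point where continuity of star products enters.

\begin{theorem}[Poisson derivations]
  \label{thm:derivations}
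  Let $D\colon\cA\to\cB$ be continuous and linear. Suppose that $\delta D$ is a
  continuous map $\cA\times\cA\to\cA$ and that
  $D\{f,g\}-\{Df,g\}-\{f,Dg\}\in\cA$ for all $f,g\in\cA$. Then
  \[
    D=\{h,\,\cdot\,\}+T
  \]
  with $h\in\cB$ and a continuous linear map $T\colon\cA\to\cA$.
\end{theorem}
\begin{proof}
  The induced map $\bar D\colon\cA\to\cB/\cA$ is a derivation of product and
  bracket. If $f$ vanishes near a point, then $f=\chi f$ for some $\chi\in\cA$ which
  also vanishes near that point, so $\bar Df$ vanishes there too. As the sheaf of
  smooth functions is fine, $\bar D$ induces compatible derivations
  $\cA(O)\to\Cinf(O\cap M_\reg)/\cA(O)$ for all open sets $O$.

  We claim that $\bar D$ satisfies the chain rule. Let $u_1,\dots,u_m\in\cA$ be
  real, and let $u^*\colon\Cinf(\RR^m)\to\cA$ be the pull-back. Then
  $\delta(Du^*)$ is a continuous symmetric cocycle on $\Cinf(\RR^m)$ with values in
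  $\cA$. By Lemma~\ref{lem:symmetric} it equals $\delta T'$ for some linear map
  $T'\colon\Cinf(\RR^m)\to\cA$. So $Du^*-T'$ is a derivation with values in $\cB$.
  Evaluating it at points of $M_\reg$ and using Hadamard's lemma, we obtain
  \begin{equation}
    \label{eq:chain}
    \bar D(u^*F)=\sum_i u^*(\partial_iF)\,\bar Du_i
    \qquad\text{for all }F\in\Cinf(\RR^m).
  \end{equation}

  Cover $M_\red$ by model neighbourhoods $W$. Proposition~\ref{prop:local}~(ii)
  gives $h_W\in\Cinf(W_\reg)$ with $\bar D=\{h_W,\,\cdot\,\}$ on polynomials. Near
  any point of $W$, the generators $\sigma_i$ agree with global functions $u_i$, and
  every smooth function has the form $u^*F$. By \eqref{eq:chain}, the equality
  therefore holds on all smooth functions on open subsets of $W$. Applying
  Proposition~\ref{prop:local}~(i) to model neighbourhoods inside $W\cap W'$, we see
  that $h_W-h_{W'}\in\cA(W\cap W')$.

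  Let $(\chi_W)$ be a partition of unity in $\cA$ subordinate to the cover, and put
  $h=\sum\chi_Wh_W$. Then $h-h_W\in\cA(W)$ for every $W$, so
  $T=D-\{h,\,\cdot\,\}$ takes values in $\cA$. It is continuous as a map to $\cB$,
  and hence as a map to $\cA$ by the closed graph theorem.
\end{proof}

\section{Classification of Star Products}
\label{sec:classification}

We can now show that the restriction determines the star product.

\begin{theorem}[Rigidity]
  \label{thm:rigidity}
  Let $\star$ and $\star'$ be star products on $M_\red$ with restrictions $(*,r)$
  and $(*,r')$, where $*$ is the same in both. Then there are an equivalence $S$
  from $\star$ to $\star'$ and a $*$-invertible element $u\in\cB\fps$ such that
  \[
    r=\Ad(u)\circ r'\circ S .
  \]
\end{theorem}
\begin{proof}
  Suppose that $r'\equiv r$ modulo $\lambda^k$, as is the case for $k=1$, and put
  $D=r_k'-r_k$. The map $r$ intertwines $\star$ with $*$, and also
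  $\{\,\cdot\,,\cdot\,\}_\star$ with $\{\,\cdot\,,\cdot\,\}_*$. The same holds for
  $r'$ and $\star'$. Since $r$ is injective modulo $\lambda^k$, the two products
  agree modulo $\lambda^k$, and so do the two brackets. Let $s$ and $a$ be the
  coefficients of $\lambda^k$ in $\star'-\star$ and in
  $\{\,\cdot\,,\cdot\,\}_{\star'}-\{\,\cdot\,,\cdot\,\}_\star$. They are continuous
  with values in $\cA$. Subtracting the intertwining relations in order $k$ gives
  \begin{align*}
    D(fg)+s(f,g)&=(Df)g+f(Dg),\\
    D\{f,g\}+a(f,g)&=\{Df,g\}+\{f,Dg\}.
  \end{align*}
  By Theorem~\ref{thm:derivations} we have $D=\{h,\,\cdot\,\}+T$. Replace $\star'$
  by its pull-back under $\id-\lambda^kT$, and replace $r'$ by
  \[
    \exp\big(-\lambda^k\{h,\,\cdot\,\}_*\big)\circ r'\circ(\id-\lambda^kT).
  \]
  This is a restriction of the new product, and it agrees with $r$ modulo
  $\lambda^{k+1}$. The first factor is conjugation by the $*$-exponential of
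  $\I\lambda^{k-1}h$. The products of these exponentials and the compositions of the
  maps $\id-\lambda^kT$ converge $\lambda$-adically to $u$ and $S$.
\end{proof}

Two further lemmas show that all classes are attained by quantum reduction.

\begin{lemma}
  \label{lem:cohomology}
  The restriction $H^i_K(Z)\to H^i_K(Z_\reg)=H^i(M_\reg)$ is bijective for $i\le2$.
\end{lemma}
\begin{proof}
  Consider the higher direct images of the constant sheaf under the maps from the
  Borel constructions of $Z$ and $Z_\reg$ to $M_\red$. The preimage in $Z$ of a
  model neighbourhood $W$ retracts onto $K/H$. So the stalks at the centre of $W$
  are $H^q(BH)$ and $H^q(W_\reg)$, and the map between them is bijective for
  $q\le2$ by Lemma~\ref{lem:geometry}~(iii). The derived direct images thus agree
  after truncation to degrees at most two, and the claim follows.
\end{proof}

\begin{lemma}
  \label{lem:kirwan}
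  For every equivariant star product on $M$, the class $c(\star_\red)$ of
  \eqref{eq:reduced} is the image of $c_K(\star,\bJ)$ under
  $H^2_K(M)\to H^2(M_\reg)$.
\end{lemma}
\begin{proof}
  Let $M'\subseteq M$ be the open set where the action is free, and let $*$ be the
  differential star product on $M_\reg$ obtained by reduction from $M'$. Restriction
  of functions to $M'$ maps $\bI$ into the corresponding ideal. It therefore induces
  a homomorphism of the reduced algebras, given by $\prol$ followed by the map
  $\boldsymbol{\iota}^*$ of $M'$. This is a restriction of $\star_\red$. Now apply
  Theorem~\ref{thm:RW} to $M'$.
\end{proof}

\begin{theorem}[Classification]
  \label{thm:classification}
  Assume that all symplectic slices along $Z$ are $2$-large.
  \begin{enumerate}
  \item The characteristic class is a bijection from the equivalence classes of star
    products on $M_\red$ onto
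    \[
      \frac{[\omega_\reg]}{\I\lambda}+H^2(M_\reg)\fps
      \;\cong\;\frac{[\omega-J]}{\I\lambda}+H^2_K(Z)\fps .
    \]
  \item If $M$ is tubular or compact, every star product on $M_\red$ is equivalent
    to the reduction of an equivariant star product on $M$.
  \item Two equivariant star products on $M$ have equivalent reductions if and only
    if their equivariant classes agree on $Z$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  If $c(\star)=c(\star')$, then the restricted products are equivalent, so we may
  take them to be equal. Theorem~\ref{thm:rigidity} shows that $\star$ and $\star'$
  are equivalent. Hence $c$ is injective. Together with
  Lemmas~\ref{lem:cohomology} and~\ref{lem:kirwan} this proves (iii).

  The map $H^2_K(M)\to H^2_K(Z)$ is bijective if $M$ is tubular, and it is
  surjective if $M$ is compact \cite{Ki}. In both cases Theorem~\ref{thm:RW} and the
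  two lemmas show that every class is that of a reduced star product. This proves
  (ii). Passing to a tubular neighbourhood of $Z$ does not change $M_\red$, so $c$
  is always surjective.
\end{proof}

\begin{example}[Linear quotients]
  \label{ex:linear}
  Let $M=V$ be a $2$-large unitary $K$-module. Then $Z$ is a cone, and $H^2_K(Z)$ is
  the complexified dual of the centre of $\kk$. If $K$ is semisimple, $M_\red$ has
  exactly one star product up to equivalence.

  The circle action on $\CC^4$ with weights $(1,1,-1,-1)$ is $2$-large. Its
  quotient, the cone over $S^3\times_{S^1}S^3$, is the basic example in \cite{BHP}
  that is not an orbifold. Its star products are classified by one formal power
  series, and all of them are reductions of the Weyl--Moyal product with
  $\bJ=J+\lambda a(\lambda)$.
\end{example}

\begin{remark}
  \label{rem:sharp}
  One cannot replace $2$-large by $1$-large. Let the circle act on $\CC^2$ with
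  weights $(1,-1)$. Then $M_\reg$ is a punctured plane, so $H^2(M_\reg)=0$. Take the
  star product that is of Wick type in $z_1$ and of anti-Wick type in $z_2$, with
  $\bJ=J+\lambda a$ and $a\in\CC$. For $a=0$, evaluation at the origin is a
  homomorphism from the reduced algebra to $\CC\fps$. For generic $a$ there is no
  such homomorphism: it would annihilate the copy of $\mathfrak{sl}_2$ among the
  quadratic invariants, whose Casimir element is a nonzero constant. So these star
  products are not all equivalent.
\end{remark}

\section{Quantized Coisotropic Triples}
\label{sec:triples}

A coisotropic triple $\bA=(\bA_\tot,\bA_\Nor,\bA_0)$ in the sense of \cite{DEW}
consists of a unital algebra, a unital subalgebra, and a left ideal of $\bA_\tot$
that is a two-sided ideal of $\bA_\Nor$. Its reduction is
$\bA_\red=\bA_\Nor/\bA_0$. Over $\CC\fps$, its classical limit is the image of the
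three components in $\bA_\tot/\lambda\bA_\tot$.

\begin{definition}[Quantized triple]
  A \emph{quantized triple} for $Z\subseteq M$ is a coisotropic triple $\bA$ such
  that
  \begin{enumerate}
  \item $\bA_\tot$ is $\Cinf(M)\fps$ with a star product,
  \item $\bA_0\cap\lambda\bA_\tot=\lambda\bA_0$, and $\bA_\Nor$ is the normalizer of
    $\bA_0$,
  \item the classical limit of $\bA$ is
    $\big(\Cinf(M),\,\Cinf(M)^K+\cI_Z,\,\cI_Z\big)$.
  \end{enumerate}
  An \emph{equivalence} of quantized triples is an equivalence of the star products
  that identifies the left ideals.
\end{definition}

By Theorem~\ref{thm:BHP}, every equivariant star product gives a quantized triple
with $\bA_0=\bI$. The definition itself requires neither invariance nor a quantum
momentum map, but both can be recovered.

\begin{proposition}
  \label{prop:equivariant}
  If $M$ is tubular, every quantized triple is equivalent to the triple of an
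  equivariant star product.
\end{proposition}
\begin{proof}
  We use two consequences of the definition. First, the lowest nonzero coefficient
  of an element of $\bA_0$ vanishes on $Z$. Second, any lifts of the $J_\xi$ to
  $\bA_0$ generate $\bA_0$, by successive approximation; hence $\bA_0$ is
  $\lambda$-adically closed.

  Every de Rham class has an invariant representative, so Fedosov's construction
  allows us to assume that $\star$ is invariant. The derivation $L_\xi$ of $\star$
  is locally of the form $\{\phi,\,\cdot\,\}_\star$, with $\phi$ unique up to a
  constant \cite{GR}. The differentials $\dd\phi$ glue to a closed one-form
  $\theta_\xi=\dd J_\xi+O(\lambda)$, which depends linearly and equivariantly on
  $\xi$.

  Suppose that we have an equivariant $\bJ=J+O(\lambda)$ with
  \begin{equation}
    \label{eq:induction}
    \theta_\xi=\dd\bJ_\xi+\lambda^k\alpha_\xi+O(\lambda^{k+1}),\qquad
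    \bG_\xi=\bJ_\xi+\lambda^kg_\xi+O(\lambda^{k+1})\in\bA_0
  \end{equation}
  for suitable $\alpha_\xi$, $g_\xi$ and $\bG_\xi$, all linear in $\xi$. For $k=1$
  we can take $\bJ=J$. We shall achieve the same for $k+1$ by changing $\bJ$ in
  order $k$ and applying an automorphism $\id+O(\lambda^k)$ of $\star$ to the
  triple. Note that
  \begin{equation}
    \label{eq:bracketG}
    \{\bG_\xi,f\}_\star=L_\xi f+\lambda^k\pi(\dd g_\xi-\alpha_\xi,\dd f)
    +O(\lambda^{k+1}).
  \end{equation}

  \emph{Step 1: removing $\alpha$.} Write $\kk=\zz\oplus[\kk,\kk]$, where $\zz$ is
  the centre. The forms $\alpha_\xi$ are closed and equivariant. Thus
  $\alpha_{[\xi,\eta]}=L_\xi\alpha_\eta$ is exact, and by averaging $\alpha$ has an
  equivariant primitive on $[\kk,\kk]$.

  To treat $\zz$, let $f_0\in\Cinf(M)^K$ and choose a lift
  $f=\sum\lambda^jf_j\in\bA_\Nor$. Then $\{\bG_\xi,f\}_\star\in\bA_0$ for all $\xi$.
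  Suppose that $f_0,\dots,f_{j-1}$ are invariant, where $j<k$. By
  \eqref{eq:bracketG}, $L_\xi f_j$ vanishes on $Z$ for all $\xi$, so
  $f_j\in\Cinf(M)^K+\cI_Z$. Subtracting an element of $\lambda^j\bA_0$ from $f$
  makes $f_j$ invariant. We may therefore assume that $f_0,\dots,f_{k-1}$ are
  invariant, and we obtain
  \[
    L_\xi f_k+\pi(\dd g_\xi-\alpha_\xi,\dd f_0)=0\quad\text{on }Z .
  \]
  Let $\xi\in\zz$ and average this equation over $K$. The first term disappears, and
  $g_\xi$ is replaced by its average $\bar g_\xi$. The Hamiltonian vector fields of
  the invariant functions $f_0$ span the tangent spaces of $Z_\reg$. Hence
  $\alpha_\xi$ and $\dd\bar g_\xi$ have the same pull-back to $Z_\reg$.

  The contractions of the closed invariant form $\alpha_\xi$ with the fundamental
  vector fields are constant, and they vanish on $Z_\reg$. So $\alpha_\xi$ defines a
  class in $H^1_K(M)=H^1_K(Z)$, which is zero by Lemma~\ref{lem:cohomology}. Thus
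  $\alpha_\xi$ has an invariant primitive. Since $M_\reg$ is connected and dense, we
  can choose the primitive equal to $\bar g_\xi$ on $Z$. After adding $\lambda^k$
  times these primitives to $\bJ$, we have $\alpha=0$, and $\bar g_\xi$ vanishes on
  $Z$ for all $\xi\in\zz$.

  \emph{Step 2: removing $g$.} By \eqref{eq:bracketG} and the equivariance of $\bJ$,
  \[
    \{\bG_\xi,\bG_\eta\}_\star-\bG_{[\xi,\eta]}
    =\lambda^k\big(L_\xi g_\eta-L_\eta g_\xi-g_{[\xi,\eta]}\big)+O(\lambda^{k+1}).
  \]
  The left side lies in $\bA_0$, so $\iota^*g$ is a $1$-cocycle of $\kk$ with values
  in $\Cinf(Z)$. As $K$ is compact and connected, averaging identifies
  $H^1(\kk,\Cinf(Z))$ with $\zz^*\otimes\Cinf(Z)^K$. By Step~1 the class of
  $\iota^*g$ is zero, so $g_\xi-L_\xi v\in\cI_Z$ for some $v\in\Cinf(M)$. The
  automorphism $\exp(\lambda^k\{v,\,\cdot\,\}_\star)$ maps $\bG_\xi$ to
  $\bJ_\xi+\lambda^k(g_\xi-L_\xi v)+O(\lambda^{k+1})$. After applying it to the
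  triple and subtracting an element of $\lambda^k\bA_0$, we have
  \eqref{eq:induction} for $k+1$.

  The corrections converge $\lambda$-adically. In the limit we obtain an equivalent
  triple and an equivariant $\bJ$ with $\dd\bJ_\xi=\theta_\xi$ and
  $\bJ_\xi\in\bA_0$. So $(\star,\bJ)$ is an equivariant star product, and the
  $\bJ_\xi$ generate $\bA_0$.
\end{proof}

In particular, the reduction of a quantized triple is a star product algebra on
$M_\red$. By Lemma~\ref{lem:automatic} its equivalence class depends only on that of
the triple. We write $c(\bA)$ for its characteristic class.

\begin{theorem}[Classification of triples]
  \label{thm:triples}
  Let $M$ be tubular. Then $\bA\mapsto c(\bA)$ is a bijection from the equivalence
  classes of quantized triples onto $[\omega-J]/\I\lambda+H^2_K(Z)\fps$. Passing
  from an equivariant star product to its triple, and from a triple to its
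  reduction, are both bijections on equivalence classes.
\end{theorem}
\begin{proof}
  The composition of the two maps is bijective by Theorems~\ref{thm:RW}
  and~\ref{thm:classification}. The first map is surjective by
  Proposition~\ref{prop:equivariant}. Hence both are bijective.
\end{proof}

\section{Morita Equivalence}
\label{sec:morita}

Morita equivalence is understood over $\CC\fps$, with no continuity assumptions. Let
\[
  \Lambda=\operatorname{im}\big(H^2(M_\red,\ZZ)\to H^2(M_\reg,\CC)\big).
\]
Every class in $H^2(M_\red,\ZZ)$ is the Chern class of the image of an idempotent
$e\in\Mat_n(\cA)$ of pointwise rank one, by smooth approximation of a classifying
map. We also recall that idempotents lift to formal deformations, that a lift of a
full idempotent is full, and that finitely generated projective modules with
isomorphic classical limits are isomorphic; see \cite{BW02,BW04}.

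\begin{lemma}
  \label{lem:corner}
  Let $\star$ be a star product on $M_\red$. Let $\be\in\Mat_n(\cA\fps)$ be a
  $\star$-idempotent whose classical limit $e$ projects onto a line bundle $L$. Then
  \[
    I\colon\cA\fps\longrightarrow\be\star\Mat_n(\cA\fps)\star\be,\qquad
    I(f)=\be\star(fe)\star\be,
  \]
  is bijective. The product $\star_{\be}$ pulled back by $I$ is a star product on
  $M_\red$, and
  \[
    c(\star_{\be})=c(\star)+2\pi\I\,c_1(L)|_{M_\reg}.
  \]
\end{lemma}
\begin{proof}
  Both modules are complete and torsion-free, and $I$ is bijective modulo $\lambda$.
  So $I$ is bijective. Its inverse is $(\tr\circ I)^{-1}\circ\tr$, which shows that
  $\star_{\be}$ has continuous coefficients.

  Let $(*,r)$ be a restriction of $\star$. The same construction for the
  $*$-idempotent $r(\be)$ gives a map $I_\reg$ and a product $*_{r(\be)}$ on
  $\cB\fps$. By \cite{BW02}, the latter is a star product for the same symplectic
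  form, with class $c(*)+2\pi\I\,c_1(L)|_{M_\reg}$. The homomorphism
  $I_\reg^{-1}\circ r\circ I$ shows that $\star_{\be}$ has the correct Poisson
  bracket and that $*_{r(\be)}$ is a restriction of it.
\end{proof}

\begin{theorem}[Morita classification]
  \label{thm:morita}
  Two star products $\star$ and $\star'$ on $M_\red$ are Morita equivalent if and
  only if there is a Poisson automorphism $\psi$ of $M_\red$ with
  \begin{equation}
    \label{eq:morita}
    \psi^*c(\star')-c(\star)\in2\pi\I\,\Lambda .
  \end{equation}
\end{theorem}
\begin{proof}
  The two algebras are Morita equivalent if and only if the second is isomorphic to
  the corner $\be\star\Mat_n(\cA\fps)\star\be$ of a full idempotent $\be$. In that
  case $e\Mat_n(\cA)e$ is commutative and $e$ vanishes nowhere, so $e$ has rank one.
  Conversely, idempotents of rank one are full. Thus $\star'$ is Morita equivalent
  to $\star$ if and only if it is isomorphic to some $\star_{\be}$. By
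  Lemma~\ref{lem:automatic} and Theorem~\ref{thm:classification}, this means that
  $\psi^*c(\star')=c(\star_{\be})$ for some $\psi$. Now apply
  Lemma~\ref{lem:corner}.
\end{proof}

\begin{example}
  For the circle action on $\CC^4$ from Example~\ref{ex:linear}, the space $M_\red$
  is contractible, so $\Lambda=0$. On the other hand $H^2(M_\reg,\ZZ)=\ZZ$, and
  $\psi^*$ acts on this group by a sign. So each Morita class on $M_\red$ contains
  at most two equivalence classes of star products, whereas each Morita class on
  $M_\reg$ contains infinitely many.
\end{example}

By \cite{DEW}, reduction maps equivalence bimodules of triples to equivalence
bimodules of the reduced algebras. We now prove the converse in our setting.

\begin{theorem}[Morita equivalence before reduction]
  \label{thm:lifting}
  Let $M$ be tubular.
  \begin{enumerate}
  \item Quantized triples $\bA$ and $\bA'$ with $c(\bA')-c(\bA)\in2\pi\I\,\Lambda$
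    are Morita equivalent as coisotropic triples.
  \item Every equivalence bimodule between star product algebras on $M_\red$ is
    isomorphic, along isomorphisms of the two algebras, to the reduction of an
    equivalence bimodule between quantized triples.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\bA$ be the triple of an equivariant star product $(\star,\bJ)$, and let $L$
  be a line bundle on $M_\red$. Using the retraction onto $Z$ and smooth
  approximation, we find an invariant idempotent $e\in\Mat_n(\Cinf(M)^K)$ of rank
  one that induces $L$. Lift it to an idempotent $\be$ over the subalgebra
  $\Cinf(M)^K\fps$ of $\bA_\Nor$. It is full over this subalgebra. Define,
  component by component,
  \[
    \boldsymbol{B}=\be\star\Mat_n(\bA)\star\be,\qquad
    \boldsymbol{E}=\be\star\bA^n,\qquad
    \boldsymbol{E}'=\bA^n\star\be ,
  \]
  using columns for $\boldsymbol{E}$ and rows for $\boldsymbol{E}'$. Matrix
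  multiplication gives maps
  $\boldsymbol{E}\otimes_{\bA}\boldsymbol{E}'\to\boldsymbol{B}$ and
  $\boldsymbol{E}'\otimes_{\boldsymbol{B}}\boldsymbol{E}\to\bA$. They are bijective
  on the first two components because $\be$ is full. The $0$-component of a tensor
  product is spanned by the tensors with one factor in a $0$-component. These map
  onto $\boldsymbol{B}_0$ and, again by fullness, onto $\bA_0$. So $\boldsymbol{E}$
  is an equivalence bimodule of triples.

  The equivariant map $f\mapsto\be\star(fe)\star\be$ identifies
  $\boldsymbol{B}_\tot$ with an invariant star product algebra on $M$. Since the
  $\bJ_\xi$ commute with the entries of $\be$, the elements $\bJ_\xi\star\be$ make
  this an equivariant star product, and they generate the left ideal
  $\boldsymbol{B}_0$. Moreover
  $\boldsymbol{B}_\Nor=\boldsymbol{B}_\tot^K+\boldsymbol{B}_0$. Hence
  $\boldsymbol{B}$ is a quantized triple. Its reduction is the corner of the image
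  of $\be$ over $\bA_\red$, so Lemma~\ref{lem:corner} gives
  \[
    c(\boldsymbol{B})=c(\bA)+2\pi\I\,c_1(L)|_{M_\reg}.
  \]
  Now (i) follows from Theorem~\ref{thm:triples}.

  For (ii), Theorem~\ref{thm:classification} identifies the algebra acting from the
  right with some $\bA_\red$. As in the proof of Theorem~\ref{thm:morita}, the
  classical limit of the given bimodule is a line bundle $L$. As a right module the
  bimodule is therefore isomorphic to $\boldsymbol{E}_\red$. The algebra acting from
  the left is then identified with the endomorphism algebra $\boldsymbol{B}_\red$.
\end{proof}

Finally, we determine the self-equivalence bimodules with trivial classical limit.

\begin{corollary}
  For every star product $\star$ on $M_\red$, the kernel of the classical limit map
  $\Pic(\cA\fps,\star)\to\Pic(\cA)$ is in bijection with
  $H^1(M_\reg,\CC)\fps\big/2\pi\I\,H^1(M_\reg,\ZZ)$.
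\end{corollary}
\begin{proof}
  By \cite{BW04} and Lemma~\ref{lem:automatic}, the kernel is the group of
  self-equivalences modulo inner automorphisms. For a star product $*$ on the
  symplectic manifold $M_\reg$, this group has the stated description \cite{BW04}.
  Let $(*,r)$ be a restriction of $\star$. By Proposition~\ref{prop:restriction},
  every self-equivalence of $\star$ extends uniquely along $r$ to one of $*$, and
  inner ones extend to inner ones. The induced homomorphism of the quotient groups
  is surjective: given a self-equivalence $S$ of $*$, apply
  Theorem~\ref{thm:rigidity} to $r$ and $S\circ r$.

  For injectivity, suppose that $\Ad(u)$ preserves the image of $r$. In first order
  this gives $u_0^{-1}\{u_0,\cA\}\subseteq\cA$. As $H^1(W_\reg)=H^1(BH)=0$, the
  function $u_0$ has a logarithm on each $W_\reg$. By
  Proposition~\ref{prop:local}~(i), $u_0$ is an invertible element of $\cA$.
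  Dividing $u$ by $r(u_0)$, we may assume that $u=1+\lambda^kh+O(\lambda^{k+1})$
  with $k\ge1$. Then $\{h,\cA\}\subseteq\cA$, so $h\in\cA$ and we can divide by
  $1+\lambda^kr(h)$. By induction, $u$ lies in the image of $r$.
\end{proof}

\appendix

\section{Continuous Hochschild Cohomology}

We use the homological algebra of Fr\'echet modules \cite{Ta}. Tensor products are
completed projective tensor products, and resolutions are required to split by
continuous linear maps.

\begin{lemma}
  \label{lem:symmetric}
  A continuous symmetric Hochschild $2$-cocycle on $\Cinf(\RR^m)$ with values in a
  symmetric Fr\'echet bimodule $\cM$ is the coboundary of a continuous linear map.
\end{lemma}
\begin{proof}
  The Koszul complex of the functions $x_i-y_i$ on $\RR^m\times\RR^m$ is a free
  resolution of the bimodule $\Cinf(\RR^m)$, see \cite{Co}. It shows that the second
  cohomology is $\Lambda^2\CC^m\otimes\cM$, where the class of a cocycle $s$ has the
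  components $s(x_i,x_j)-s(x_j,x_i)$.
\end{proof}

The argument for the next lemma goes back to Taylor \cite{Ta} and Ogneva \cite{Og}.

\begin{lemma}
  \label{lem:localization}
  Restriction of the arguments is a quasi-isomorphism from the differential
  Hochschild complex of $\cB$ to the continuous Hochschild complex of $\cA$ with
  values in $\cB$.
\end{lemma}
\begin{proof}
  On a manifold, the inclusion of differential into continuous cochains is a
  quasi-isomorphism \cite{Nad,Pf98}. So it suffices to treat continuous cochains on
  $\cB$.

  Choose a locally finite partition of unity $(\varphi_i)$ on $M_\reg$ with compact
  supports. Choose compactly supported functions $\chi_i$ on $M_\reg$ with
  $\chi_i\varphi_i=\varphi_i$. The map
  \[
    \cB\longrightarrow\cA\mathbin{\hat\otimes}\cB,\qquad
    f\longmapsto\sum_i(\chi_if)\otimes\varphi_i,
  \]
  is continuous, because each of the standard seminorms of $\cB$ vanishes on almost
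  all $\varphi_i$. It is an $\cA$-linear section of the multiplication. Hence $\cB$
  is a projective $\cA$-module, and its bar resolution
  $\cA\mathbin{\hat\otimes}\cA^{\hat\otimes\bullet}\mathbin{\hat\otimes}\cB\to\cB$
  splits $\cA$-linearly.

  Since $\cA$ is dense in $\cB$, we have $\cB\mathbin{\hat\otimes}_\cA\cB=\cB$.
  Applying $\cB\mathbin{\hat\otimes}_\cA(\,\cdot\,)$ to the split complex, we find
  that
  $\cB\mathbin{\hat\otimes}\cA^{\hat\otimes\bullet}\mathbin{\hat\otimes}\cB\to\cB$
  is a free resolution of $\cB$ as a bimodule. Its natural map to the bar resolution
  of $\cB$ is therefore a homotopy equivalence of complexes of bimodules. Taking
  continuous bimodule maps to $\cB$ gives the claim.
\end{proof}

\end{document}
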